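\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Well--poised Macdonald functions on a chain]
{Well--Poised Macdonald Functions and Jackson Coefficients on
$C_n\times A_{2n-1}\times\cdots\times A_{2n-1}\times C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The well--poised elliptic Macdonald functions of Coskun, Gustafson and
Rains are shown to be the member $s=0$ of a sequence of families of
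interpolation functions. For $s\geq1$ the root system is
$C_n\times A_{2n-1}^{s-1}\times C_n$, and there are $2s-1$ additional
free parameters. Extra vanishing, duality, the $W$--Jackson sum, cocycle
identities, Bailey transformations and the symmetry of the Jackson
coefficients are proved for all $n$ and $s$.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic interpolation functions $W_\lambda$ are constructed here on a
chain of $s+1$ root systems, of type $C_n$ at the two ends and of type
$A_{2n-1}$ in between. Each of the $s$ links of the chain carries its own
Macdonald parameter $t_l$ and a second parameter $g_l$. For every $s$
the functions satisfy analogues of Jackson's summation and of Bailey's
$_{10}\varphi_9$ transformation. The case $s=0$ is the $BC_n$ theory of
Coskun and Gustafson~\cite{CG}.

That theory joins Okounkov's interpolation polynomials~\cite{O} to the
elliptic series of Frenkel and Turaev~\cite{FT}. It was found
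independently by Rains~\cite{R1}, who later extended it to skew
interpolation functions~\cite{R2}, and to an interpolation kernel and
formal difference operators in which partitions are replaced by generic
points~\cite{R3}. A survey is given in~\cite{RW}. All of these functions
belong to a single root system $BC_n$ with a single parameter $t$.
Indeed, Rains showed in \cite[\S7]{R1} that no parameter can be added
within his notion of interpolation by symmetric polynomials. We change
the space in which one interpolates. Our functions are invariant under
the Weyl group of each node, and neighboring nodes are coupled by
requiring vanishing on a triangular array of subvarieties of codimension
two. The dimension of this space is again the number of partitions in a
rectangle.

Theorem~\ref{main} extends parts (1)--(7) of the main theorem
\cite[Theorem~3.3]{CG} to every $s$, with the same numbering. The one
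cocycle identity becomes $s+1$ identities, and there is a Bailey
transformation for each ordered pair of nodes. Part (9) of that theorem
is a case of its part (3). Part (8) and the combinatorial form of part (1)
concern the branching rule by which $W_\lambda$ is built in~\cite{CG}. No
branching rule is claimed for $s\geq1$; the values of $W_\lambda$ on the
grid are instead given by the explicit recursion~\eqref{rec}.

The method of proof, a difference operator that is triangular in opposite
senses on two grids, is taken from Rains~\cite{R1}, whose operator is the
case $s=0$ of ours. The form of the new operators was suggested by
monopole operators for a cyclic quiver folded by a reflection; for
quivers with involution see~\cite{SSWX}. Their link factors resemble the
entries of Hasegawa's fused $L$--operators~\cite{H}; see also~\cite{MOY}.
The proofs below use only classical facts about theta functions.

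In \S\ref{s2} we set up the interpolation problem and define $W_\lambda$
and the Jackson coefficients $\omega$. The main theorem is proved in
\S\ref{s3}. Finally, \S\ref{s4} gives a summation whose terms are explicit
products, extends the cocycle and Bailey identities to generic base
points, and shows that the functions for $s=1$ deform those of~\cite{CG}.

\section{Elliptic Macdonald Functions And Jackson Coefficients On A Chain}
\label{s2}

We use additive notation. Let $\Lambda=\mathbb Z+\tau\mathbb Z$ with
$\operatorname{Im}\tau>0$, and let $[u]$ be the odd Jacobi theta function.
It is entire, has simple zeros exactly on $\Lambda$, and satisfies
\begin{equation}\label{quasi}
[u+j+k\tau]=(-1)^{j+k}\exp\bigl(-\pi i(k^2\tau+2ku)\bigr)[u],
\qquad j,k\in\mathbb Z.
\end{equation}
Throughout, $q=2h$. For $j\in\mathbb Z$ define $[u]_j$ by $[u]_0=1$ and
$[u]_{j+1}=[u]_j[u+jq]$. Parameters are generic unless we say otherwise,
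and identities are identities of meromorphic functions of the parameters.

\subsection{The Chain And Its Grids}
Fix $n\geq1$ and $s\geq1$, and put $M=(2n-1)s$. The \emph{nodes} are
$k=0,\dots,s$, and for $1\leq l\leq s$ the \emph{link} $l$ joins the nodes
$l-1$ and $l$. Let $V$ be the space of
$w=(w_0,\dots,w_{2ns-1})\in\mathbb C^{2ns}$ for which each of the lists
\[
Z_k=\{w_j: j\equiv k \bmod 2s\}\cup\{-w_j: j\equiv -k \bmod 2s\},
\qquad 0\leq k\leq s,
\]
has sum zero. Then $w_0,\dots,w_M$ are free coordinates on $V$, and $V$
contains $\one=(1,\dots,1)$. We regard the $2n$ members of $Z_k$ as linear
forms on $V$.

Let $R$ be the set, without multiplicities, of nonzero differences of two
members of the same $Z_k$. Since $Z_0$ and $Z_s$ are closed under
negation, $R$ is a root system of type
$C_n\times A_{2n-1}^{s-1}\times C_n$. The ranks $N_k$ of its factors add
up to $M+1$. Given $t_1,\dots,t_s$, put
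\[
\cL=\{z-z'+t_l:\ z\in Z_{l-1},\ z'\in Z_l,\ 1\leq l\leq s\}.
\]
Define $\rho\in V$ by $\rho_0=0$ and, for $1\leq j\leq M$, by
$\rho_j-\rho_{j-1}=t_l$ when $j\equiv l$ or $j\equiv 1-l \bmod 2s$. Thus
$\rho_k=t_1+\dots+t_k$ for $k\leq s$, and $\rho_M=(2n-1)\rho_s$.

We also allow $s=0$. There is then one node and no link, and
\begin{gather*}
M=n-1,\qquad V=\mathbb C^n,\qquad Z_0=\{\pm w_0,\dots,\pm w_M\},\\
\cL=\{\pm w_i\pm w_j+t: i<j\},\qquad \rho_j=jt .
\end{gather*}

A \emph{partition} is an integer vector $\mu\in V$ with
$0\leq\mu_0\leq\dots\leq\mu_M$. This is an ordinary partition with at most
$M+1$ parts, written in increasing order. Its remaining coordinates are
alternating sums of parts and lie between $0$ and $\mu_M$. We write
$\mu\leq\nu$ if every coordinate of $\nu-\mu$ is nonnegative. This implies
inclusion of diagrams, and is equivalent to it when $s\leq1$. The
\emph{grid} with base $a$ consists of the points
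\[
\xi^a_\mu=a\one+\rho+q\mu .
\]
For $s\geq1$ the values of $Z_k$ at $\xi_0^a$ are
\[
a+\rho_k+2i\rho_s\ \ (0\leq i<n),\qquad
-a+\rho_k-2i\rho_s\ \ (0<i<n),\qquad -a-(2n-1)\rho_k .
\]
This gives three facts, which are also clear for $s=0$. No root has a
value in $\Lambda+q\mathbb Z$ on the grid. The lists $Z_k(\xi_\mu^a)$
modulo $\Lambda$ determine $\mu$. The only members of $\cL$ with values in
$\Lambda+q\mathbb Z$ on the grid are
\begin{equation}\label{adjacent}
L_j=w_{j-1}-w_j+\rho_j-\rho_{j-1},\qquad 1\leq j\leq M .
\end{equation}

A \emph{sign vector} is an $\epsilon\in V$ with all coordinates $\pm1$. It
splits $Z_k$ into the $n$ forms $I_k$ with value $1$ at $\epsilon$ and the
$n$ forms $J_k$ with value $-1$. Put $S_k^\epsilon=\sum_{z\in I_k}z$ and
$\partial_l=S_l^{\one}-S_{l-1}^{\one}$; note that
$\partial_l(\rho)=nt_l$. Under $w\mapsto w+h\epsilon$ a member of $R$ or
$\cL$ changes by $0$ or $\pm q$. Those that change by $+q$ form the sets
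$R_\epsilon$ and $\cL_\epsilon$.

Products of elliptic factorials will be written with a formal symbol
$\Gamma$, subject to $\Gamma(u+jq)/\Gamma(u)=[u]_j$. If $F$ is a product of
symbols $\Gamma(L(w))^{\pm1}$, where the $L$ are affine forms with integral
linear parts, then
\[
F\br{\mu}_a=F(\xi^a_\mu)/F(\xi^a_0)
\]
is a finite product of theta functions and their reciprocals. We write
$\br{F}_a$ for the diagonal matrix with these entries. Put
\begin{gather*}
Q_k(u)=Q_k(u;w)=\prod_{z\in Z_k}[u-z],\qquad
\Gamma_k(u)=\prod_{z\in Z_k}\Gamma(u-z),\\
E_k(u,r)=\frac{\Gamma_k(u+r)}{\Gamma_k(u-r)},\qquad
\Delta=\frac{\prod_{L\in\cL}\Gamma(L)}{\prod_{\alpha\in R}\Gamma(\alpha)},
\qquad
\Phi=\frac{\prod_{L\in\cL_{\one}}\Gamma(L)}
{\prod_{\alpha\in R_{\one}}\Gamma(\alpha)} .
\end{gather*}
Here $\Delta$ is the very--well--poised weight, and $E_k$ supplies the
well--poised parameters. Since
$\Gamma(L_j)\br{\mu}_a=[0]_{\mu_{j-1}-\mu_j}$, the numbers
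$\Delta\br{\mu}_a$ and $\Phi\br{\mu}_a$ are finite and nonzero for every
partition $\mu$.

\subsection{The Interpolation Problem}
A \emph{theta function of degree} $(d_0,\dots,d_s)$ is an entire function
on $V$, invariant under the Weyl group of $R$, with the same multipliers
as $\prod_kQ_k(u)^{d_k}$ under translation by vectors of $V$ with
coordinates in $\Lambda$. These multipliers do not depend on $u$.

We use the following classical description (Abel's theorem, or types $A$
and $C$ of~\cite{L}). Taking $Q_k(\cdot)$ up to a scalar identifies the
lists $Z_k$, modulo the lattice and the Weyl group, with a projective
space $\mathbb P^{N_k}$. The theta functions of degree $(d_0,\dots,d_s)$
are the multihomogeneous polynomials of that degree on
$\prod_k\mathbb P^{N_k}$, and each $Q_k(u)$ is a linear form on
$\mathbb P^{N_k}$.

\begin{definition}
A theta function satisfies \emph{condition $(\gamma_l,m)$} at the link $l$
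if it vanishes wherever
\[
Q_{l-1}(\gamma_l-iq)=Q_l(\gamma_l+t_l-jq)=0
\qquad\text{for some } 1\leq j\leq i\leq m .
\]
The space $\cT_m(\gamma)$ consists of the theta functions of degree
$(m,\dots,m)$ that satisfy condition $(\gamma_l,m)$ at every link.
\end{definition}

\begin{lemma}\label{division}
Let $f$ satisfy condition $(\gamma_l,m)$ at the link $l$.
\begin{enumerate}
\item[(a)] If $f$ has degree less than $m$ at the node $l-1$, then
$Q_l(\gamma_l+t_l-q)$ divides $f$, and the quotient satisfies
$(\gamma_l-q,m-1)$.
\item[(b)] If $f$ has degree less than $m$ at the node $l$, then
$Q_{l-1}(\gamma_l-mq)$ divides $f$, and the quotient satisfies
$(\gamma_l,m-1)$.
\end{enumerate}
Conditions at the other links pass to the quotient.
\end{lemma}

\begin{proof}
In (a), the restriction of $f$ to the hyperplane $j=1$ is divisible by $m$
distinct linear forms at the node $l-1$, so it is zero. In (b) use the
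hyperplane $i=m$. As $\gamma$ is generic, the factor removed does not
vanish identically on any of the remaining subvarieties.
\end{proof}

\begin{prop}\label{unisolvent}
Evaluation at the points $\xi^a_\mu$, $\mu\leq m\one$, is an isomorphism
from $\cT_m(\gamma)$ onto the space of functions on these partitions.
\end{prop}

\begin{proof}
There are $\binom{m+M+1}{m}$ points. We first show that the dimension is
at most this number. Let $\cT_m^k$ be the analogous space on the nodes
$k,\dots,s$. We claim that
$\dim\cT_m^k\leq\binom{m+N_k+\dots+N_s}{m}$, which is clear for $k=s$.

Let $k<s$ and $l=k+1$. Among the forms of degree $m$ on $\mathbb P^{N_k}$,
let $F_p$ be the multiples of $\prod_{i=p+1}^mQ_k(\gamma_l-iq)$. Choose a
basis adapted to the flag $F_0\subset\dots\subset F_m$. It has
$\binom{p+N_k-1}{p}$ elements of level $p$, that is, in $F_p$ and not in
$F_{p-1}$. Expand $f\in\cT^k_m$ in this basis as $\sum_\phi\phi f_\phi$.
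On the hyperplane $Q_l(\gamma_l+t_l-jq)=0$ only elements of $F_{j-1}$ can
occur. So if $\phi$ has level $p$, then $f_\phi$ is divisible by
$\prod_{j=1}^pQ_l(\gamma_l+t_l-jq)$. The quotient has degree $m-p$ at the
node $l$ and satisfies the conditions at the later links. Applying
Lemma~\ref{division}(a) $p$ times at each of these links in turn reduces
it to an element of $\cT^{l}_{m-p}(\gamma-pq)$. The claim follows by
descending induction and the Vandermonde convolution.

For surjectivity, write $Q^{(j)}(x)=Q_k(\pm x)$ when $\pm w_j\in Z_k$. For
$\mu\leq m\one$, with $\mu_{-1}=0$ and $u$ generic, consider
\[
Q_s(u)^{m-\mu_M}\prod_{j=0}^M\ \prod_{i=\mu_{j-1}}^{\mu_j-1}
Q^{(j)}(a+\rho_j+iq).
\]
Let $p_l$ of these $m$ linear factors belong to nodes below $l$, and
multiply by
\[
\prod_{l=1}^s\ \prod_{j=1}^{p_l}Q_l(\gamma_l+t_l-jq)
\prod_{i=p_l+1}^mQ_{l-1}(\gamma_l-iq).
\]
The result has degree $m$ at every node. It lies in $\cT_m(\gamma)$,
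because $j\leq i$ implies $j\leq p_l$ or $i>p_l$. It is nonzero at
$\xi^a_\mu$. If the diagram of $\nu$ does not contain that of $\mu$, take
the least $j$ with $\nu_j<\mu_j$. Then $\mu_{j-1}\leq\nu_j<\mu_j$, so the
product vanishes at $\xi_\nu^a$. These products therefore have an
invertible triangular matrix of values.
\end{proof}

The parameters of the $W$ functions are $c$, $\kappa$ and
$g=(g_1,\dots,g_s)$. We attach to them
\begin{equation}\label{params}
a=c-\kappa,\qquad b=c+\kappa,\qquad
\gamma_l=g_l+h-c-nt_l-(2n-1)\rho_{l-1},
\end{equation}
and the products
\begin{gather*}
P_0=\prod_{i=1}^m\Bigl\{Q_s(-b-\rho_M-iq)
\prod_{l=1}^sQ_{l-1}(\gamma_l-iq)\Bigr\}\in\cT_m(\gamma),\\
G=G_{c,\kappa,g}=\Gamma_0(a)\,\Gamma_s(-b-\rho_M)
\prod_{l=1}^s\frac{\Gamma_{l-1}(\gamma_l)}{\Gamma_l(\gamma_l+t_l)} .
\end{gather*}

\begin{definition}\label{Wdef}
For $\mu\leq m\one$ let $P_\mu$ be a nonzero element of $\cT_m(\gamma)$
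such that, for all partitions $\nu\leq m\one$,
\begin{equation}\label{vanish}
P_\mu(\xi^a_\nu)=0\ \text{ unless }\mu\leq\nu,\qquad
P_\mu(\xi^b_\nu)=0\ \text{ unless }\nu\leq\mu .
\end{equation}
The product $P_0$ satisfies these conditions for $\mu=0$. Set
\[
W_\mu(w;c,\kappa,g)=\frac{P_\mu(w)}{P_0(w)},\qquad
K_{\nu\mu}(a,c;g)=G\br{\nu}_a\,W_\mu(\xi_\nu^a;c,\kappa,g),
\]
the latter for all partitions $\nu$. We normalize $P_\mu$ by
\begin{equation}\label{norm}
K_{\mu\mu}(a,c;g)=\frac{\Phi\br{\mu}_c}{\Phi\br{\mu}_a}\prod_{l=1}^s
\frac{[g_l+\partial_l(\rho)+h+\kappa]_{\partial_l(\mu)}}
{[g_l+\partial_l(\rho)+h-\kappa]_{\partial_l(\mu)}} .
\end{equation}
\end{definition}

The system~\eqref{vanish} is in general overdetermined, and its
solvability is part of Theorem~\ref{main}. Note that $W_0=1$ and
$K_{\nu0}=G\br{\nu}_a$. For $s=0$ the $P_\mu$ are the interpolation theta
functions of~\cite{R1}. Up to a constant, $W_\mu$ is then the function
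of~\cite{CG} with variables $\mathbf e(w_j-a)$ and parameters
$\mathbf e(q)$, $\mathbf e(\tau)$, $\mathbf e(t)$, $\mathbf e(2a)$,
$\mathbf e(a+b+\rho_M)$, where $\mathbf e(x)=\exp(2\pi ix)$.

\subsection{Jackson Coefficients}
For a node $k$ define $\sigma^k\in\{\pm1\}^s$ by $\sigma^k_l=1$ for
$l\leq k$ and $\sigma^k_l=-1$ for $l>k$. A scalar added to a vector is
added to each component.

\begin{definition}
For a triple $v=(k,u,r)$, with $k$ a node and $u,r\in\mathbb C$, the
\emph{Jackson coefficients} $\omega_{\lambda/\mu}$ are the entries of
\begin{multline*}
\omega(v;a,d,g)=\br{E_k(u,d-a-r)}_a^{-1}\\
\cdot K\bigl(a,a+r;g-(d-a-r)\sigma^k\bigr)\,\br{E_k(u,d-a)}_{a+r}.
\end{multline*}
They are extended to several triples by the recursion
\[
\omega(v,v_2,\dots,v_p;a,d,g)
=\omega(v;a,d,g)\,\omega(v_2,\dots,v_p;a+r,d,g+r\sigma^k).
\]
\end{definition}

All these matrices are lower triangular, so the $(\nu,\mu)$ entry of a
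product is a finite sum over $\mu\leq\lambda\leq\nu$.

\section{$W$--Jackson Sum}\label{s3}

\begin{theorem}\label{main}
Let $n\geq1$ and $s\geq0$. Let $k,k'$ be any nodes, and put
$\sigma=\sigma^k$ and $\sigma'=\sigma^{k'}$.
\begin{enumerate}
\item The functions $P_\mu$ exist, are unique, and form a basis of
$\cT_m(\gamma)$. The Weyl invariant elliptic function $W_\mu$ does not
depend on $m$, and $W_\mu(\xi_\nu^a)=0$ for every partition
$\nu\not\geq\mu$.

\item Duality: for arbitrary $c$ and $e$,
\[
\frac{W_\lambda(\xi^e_\nu;c,\kappa,g)}{W_\lambda(\xi^e_0;c,\kappa,g)}
=\frac{W_\nu(\xi^c_\lambda;e,\kappa,-g)}{W_\nu(\xi^c_0;e,\kappa,-g)} .
\]

\item The $W$--Jackson sum: for arbitrary $r$, with $a=c-\kappa$,
\begin{multline}\label{jackson}
W_\lambda(w;c,\kappa,g)
=\frac{\Delta\br{\lambda}_c}{E_0(a+r,\kappa-r)\br{\lambda}_c}
\sum_{\mu\leq\lambda}K_{\lambda\mu}(c,c+r;\kappa-r-g)\\
\cdot\frac{E_0(a+r,\kappa)\br{\mu}_{c+r}}{\Delta\br{\mu}_{c+r}}\,
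W_\mu(w;c+r,\kappa-r,g+r).
\end{multline}

\item The cocycle identities: with $r_1=c-a$ and $r_2=d-c$,
\begin{multline}\label{cocycle}
K(a,c;g-r_2\sigma)\,\br{E_k(u,r_1+r_2)}_c\,K(c,d;g+r_1\sigma)\\
=\br{E_k(u,r_2)}_a\,K(a,d;g)\,\br{E_k(u,r_1)}_d .
\end{multline}

\item The Bailey transformations: with also $r_3=e-d$,
\begin{align*}
&\br{E_k(u,r_2)}_a\,K(a,d;g-r_1\sigma)\,
\br{E_k(u,r_1)E_{k'}(u',r_2+r_3)}_d\\
&\hspace{14em}\cdot K(d,e;g+(r_2+r_3)\sigma')\\
&=K(a,c;g-(r_1+r_2)\sigma)\,\br{E_k(u,r_1+r_2)E_{k'}(u',r_3)}_c\\
&\hspace{14em}\cdot K(c,e;g+r_3\sigma')\,\br{E_{k'}(u',r_2)}_e .
\end{align*}

\item The matrix $\omega(v_1,\dots,v_p;a,d,g)$ depends on the triples
$v_i=(k_i,u_i,r_i)$ only through the formal product
$\prod_iE_{k_i}(u_i,r_i)$. In particular it is symmetric in
$v_1,\dots,v_p$.

\item If $v_i=(k,u+(2i-p-1)r,r)$ for $1\leq i\leq p$, then
\[
\omega(v_1,\dots,v_p;a,d,g)=\omega\bigl((k,u,pr);a,d,g\bigr).
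\]
\end{enumerate}
\end{theorem}

The proof rests on one difference operator for each node. Fix $k$, $u$ and
parameters $(c,\kappa,g)$. A tilde marks objects formed with the
parameters $(c,\kappa-h,g+h\sigma)$, so that $\tilde a=a+h$,
$\tilde b=b-h$ and $\tilde\gamma=\gamma+h\sigma$. With
$\eta=g-(\kappa-h)\sigma$, put
\begin{gather*}
A_\epsilon(w)=A_\epsilon(w;\eta)
=\frac{\prod_{L\in\cL_\epsilon}[L]}{\prod_{\alpha\in R_\epsilon}[\alpha]}
\prod_{l=1}^s[S^\epsilon_l-S^\epsilon_{l-1}+\eta_l],\\
(\cX_k(u)f)(w)=\sum_\epsilon A_\epsilon(w)\,Q_k(u;w+\kappa\epsilon)\,
f(w+h\epsilon),
\end{gather*}
the sum being over all sign vectors. Define
\[
H=\frac{G}{P_0}=\Gamma_0(a)\,\Gamma_s(-b-\rho_M-mq)
\prod_{l=1}^s\frac{\Gamma_{l-1}(\gamma_l-mq)}{\Gamma_l(\gamma_l+t_l)},
\qquad D_k(u)=H^{-1}\cX_k(u)\tilde H .
\]
Explicitly, $\tilde H(w+h\epsilon)/H(w)=B_\epsilon(w)/B(w)$, where
\begin{align*}
B_\epsilon&=\prod_{z\in J_0}[a-z]\prod_{z\in J_s}[-b-\rho_M-mq-z]\\
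&\qquad\cdot\prod_{l=1}^s\ \prod_{z\in J_{l-1}}[\tilde\gamma_l-h-mq-z]
\prod_{z\in I_l}[\tilde\gamma_l+t_l-h-z],\\
B&=\prod_{l\leq k}Q_l(\gamma_l+t_l)\prod_{l>k}Q_{l-1}(\gamma_l-(m+1)q).
\end{align*}

\begin{lemma}\label{maps}
$D_k(u)$ maps $\cT_m(\tilde\gamma)$ into $\cT_m(\gamma)$.
\end{lemma}

\begin{proof}
Let $f\in\cT_m(\tilde\gamma)$ and put
\[
F=B\,D_k(u)f=\sum_\epsilon A_\epsilon B_\epsilon\,
Q_k(u;w+\kappa\epsilon)f(w+h\epsilon).
\]

\emph{Multipliers.} Put $\Pi_j=\sum_{z\in Z_j}z^2$ and $S_j=S_j^\epsilon$.
By~\eqref{quasi}, a product $\prod[L]^{\pm1}$ over affine forms with
integral linear parts has the multipliers of degree $(d_j)$ if its
\emph{index} $\sum\pm L^2$ equals $\sum d_j\Pi_j$ up to a constant. In
this count $f(w+h\epsilon)$ has index $\sum_jm(\Pi_j+2qS_j)$, and
$Q_k(u;w+\kappa\epsilon)$ has index $\Pi_k+4\kappa S_k$. The numerator
factors of $A_\epsilon$ belonging to the link $l$ have index
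\begin{multline}\label{linkindex}
n\sum_{z\in I_{l-1}}z^2+n\sum_{z\in J_l}z^2+S_{l-1}^2+S_l^2\\
+2(nt_l-\eta_l)S_{l-1}+2(nt_l+\eta_l)S_l .
\end{multline}
For $s=0$ the numerator has index $(n-2)\Pi_0/2+S_0^2+2(n-1)tS_0$. The
denominator has index $n\Pi_j+2S_j^2$ at an interior node and
$(n+2)\Pi_j/2+S_j^2$ at an end node. Hence the quadratic part of the index
is $-\Pi_0-\Pi_s$ for $A_\epsilon$. For $B_\epsilon$ it is $\sum_j\Pi_j$.

The linear part is a combination of the $2S_j$, and we check that it
vanishes. Let $s\geq1$ and $x_j=c+(2n-1)\rho_j$. By~\eqref{params}, the
factors of $A_\epsilon B_\epsilon$ belonging to the link $l$ contribute
\begin{align*}
nt_l-\eta_l+\tilde\gamma_l-h-mq&=\sigma_l\kappa-x_{l-1}-mq
&&\text{at the node } l-1,\\
nt_l+\eta_l-\tilde\gamma_l-t_l+h&=x_l-\sigma_l\kappa
&&\text{at the node } l.
\end{align*}
The first two products in $B_\epsilon$ contribute $x_0-\kappa$ at the node
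$0$ and $-\kappa-x_s-mq$ at the node $s$. These fit the same formulas with
$\sigma_0=1$ and $\sigma_{s+1}=-1$. Adding $mq$ for $f$ and
$2\kappa\delta_{jk}$ for $Q_k$, we get
$(\sigma_{j+1}-\sigma_j)\kappa+2\kappa\delta_{jk}=0$ at each node $j$. For
$s=0$ the total is $(n-1)t+a-b-\rho_M+2\kappa=0$. Thus every term of $F$
has the multipliers of degree
\begin{equation}\label{degree}
d_j=m+1+\delta_{jk}-\delta_{j0}-\delta_{js}.
\end{equation}

\emph{Poles.} The Weyl group permutes the terms of $F$, and $F$ has at
most simple poles along the hyperplanes $\alpha(w)\in\Lambda$. For generic
$v$, the function $F/\prod_jQ_j(v)^{d_j}$ is invariant under the affine
reflection in such a hyperplane, so it has no simple pole there. Hence $F$
is a theta function.

\emph{Links.} We show that $F$ satisfies condition
$(\tilde\gamma_l+h,m+1)$. Take a generic point at which some
$z\in Z_{l-1}$ and $z'\in Z_l$ have the values
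\[
z=\tilde\gamma_l+h-iq,\qquad z'=\tilde\gamma_l+h+t_l-jq,\qquad
1\leq j\leq i\leq m+1 .
\]
At $w+h\epsilon$ their values are $\tilde\gamma_l-i'q$ and
$\tilde\gamma_l+t_l-j'q$. Here $i'=i-1$ if $z\in I_{l-1}$ and $i'=i$
otherwise, and likewise for $j'$. So $f(w+h\epsilon)=0$ except possibly in
three cases. If $i'=m+1$, then $z\in J_{l-1}$ and $B_\epsilon=0$. If
$j'=0$, then $z'\in I_l$ and $B_\epsilon=0$. If $j'>i'$, then $i=j$,
$z\in I_{l-1}$ and $z'\in J_l$, so $A_\epsilon$ contains $[z-z'+t_l]=0$.
Every term therefore vanishes.

By~\eqref{degree} we may now apply Lemma~\ref{division}(a) at the links
$1,\dots,k$ in this order, and Lemma~\ref{division}(b) at the links
$s,s-1,\dots,k+1$ in this order. This divides $F$ by exactly $B$ and
leaves an element of $\cT_m(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We write $\doteq$ for equality of matrices up to a nonzero scalar.

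\emph{Step one: interpolation.} At $w=\xi^a_\nu$ we have
$w+h\epsilon=\xi^{a+h}_\lambda$ with $\lambda=\nu-(\one-\epsilon)/2\leq\nu$.
If $\lambda$ is not a partition, the coefficient of this term of $D_k(u)$
is zero. Indeed, $\lambda_0<0$ gives the factor $[a-w_0]=0$ in
$B_\epsilon$, and $\lambda_{j-1}>\lambda_j$ gives the factor $[L_j]=0$ in
$A_\epsilon$. At $w=\xi^b_\nu$ with $\nu\leq m\one$ we have
$w+h\epsilon=\xi^{b-h}_\lambda$ with $\lambda=\nu+(\one+\epsilon)/2\geq\nu$.
The factors $[L_j]$ and $[-b-\rho_M-mq+w_M]$ show that only partitions
$\lambda\leq m\one$ contribute.

Let $X=X(u;a,c,g)$ be the matrix, indexed by partitions, whose
$(\nu,\lambda)$ entry is $A_\epsilon(w)Q_k(u;w+\kappa\epsilon)$ when
$w=\xi^a_\nu$ and $w+h\epsilon=\xi^{a+h}_\lambda$, and is zero if there is
no such $\epsilon$. Define $\bar X$ in the same way from the bases $b$ and
$b-h$. We have shown that $D_k(u)$ acts on the values on the two grids by
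nonzero multiples of
\begin{equation}\label{gauge}
\br{H}_a^{-1}X\br{\tilde H}_{a+h}\qquad\text{and}\qquad
\br{H}_b^{-1}\bar X\br{\tilde H}_{b-h},
\end{equation}
the multiples being independent of $u$. The first matrix is lower
triangular and infinite. The second is upper triangular and is taken on
the partitions $\leq m\one$. Since $a+\kappa=b-\kappa=c$, the $\mu$th
diagonal entry of either is $Q_k(u;\xi^c_\mu)$ times a nonzero factor
independent of $u$.

By Proposition~\ref{unisolvent}, $D_k(u')$ is invertible for generic $u'$.
For generic constants $\beta_k$ consider the operator
$\sum_k\beta_kD_k(u)D_k(u')^{-1}$ on $\cT_m(\gamma)$. It is lower
triangular on the first grid and upper triangular on the second. On both,
its diagonal entries are
\[
\sum_k\beta_k\,Q_k(u;\xi_\mu^c)/Q_k(u';\xi_\mu^c).
\]
These are distinct, since the lists $Z_k(\xi^c_\mu)$ determine $\mu$. Let
$P_\mu$ be the eigenvector belonging to $\mu\leq m\one$. Any minimal
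element of its support on the infinite first grid must be $\mu$, and so
must any maximal element of its support on the second. This
proves~\eqref{vanish}, the vanishing at all $\xi^a_\nu$ with
$\nu\not\geq\mu$, and that $P_\mu(\xi^a_\mu)$ and $P_\mu(\xi^b_\mu)$ are
nonzero.

The $P_\mu$ form a basis. By triangularity, the expansion of any solution
of~\eqref{vanish} involves only $P_\lambda$ with $\lambda\geq\mu$, and
only $P_\lambda$ with $\lambda\leq\mu$. This gives uniqueness.
Multiplication by
$Q_s(-b-\rho_M-(m+1)q)\prod_lQ_{l-1}(\gamma_l-(m+1)q)$ takes a solution for
$m$ to a solution for $m+1$. Hence $W_\mu$ does not depend on $m$, and
part (1) is proved.

\emph{Step two: a recursion for $K$.} The function $D_k(u)\tilde P_\mu$
satisfies~\eqref{vanish}, so it is a multiple of $P_\mu$.
Formula~\eqref{norm} gives
$K_{\mu\mu}/\tilde K_{\mu\mu}=A_{\one}(\xi^a_\mu)/A_{\one}(\xi^a_0)$.
Comparing diagonal entries, we obtain
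\begin{equation}\label{shift}
X(u;a,c,g)\,K(a+h,c;g+h\sigma)
=A_{\one}(\xi^a_0)\,K(a,c;g)\operatorname{diag}Q_k(u;\xi^c_\mu).
\end{equation}
In particular $D_k(u)\tilde P_\mu=C\,Q_k(u;\xi^c_\mu)P_\mu$ with $C$
independent of $\mu$.

Given $\mu<\nu$, take the least $j$ with $\mu_j\neq\nu_j$. Choose $k$ and
$z\in Z_k$ with $z=\pm w_j$, and put $u=z(\xi_\mu^c)$ and
$X=X(u;a-h,c,g-h\sigma^k)$. Then $Q_k(u;\xi^c_\mu)=0$ and
$X_{\nu\nu}\neq0$, so~\eqref{shift} yields
\begin{equation}\label{rec}
K_{\nu\mu}(a,c;g)=-\sum_{\mu\leq\lambda<\nu}
\frac{X_{\nu\lambda}}{X_{\nu\nu}}\,K_{\lambda\mu}(a,c;g).
\end{equation}
Together with~\eqref{norm}, this expresses $K_{\nu\mu}$ as a finite sum of
ratios of theta products. It is thus a quotient of entire functions of all
the parameters, $q$ included. No denominator vanishes identically when
$c-a$ is fixed in $h\mathbb Z$. When $c=a$, the entry $X_{\nu\mu}$
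contains the factor $Q_k(u;\xi^c_\mu)=0$, and induction in~\eqref{rec}
gives
\begin{equation}\label{identity}
K(a,a;g)=I .
\end{equation}

We shall use the following continuation principle. An entire function of
$r$, $h$ and other variables that vanishes on the hyperplanes $r=ph$ for
all integers $p\geq1$ is zero, since infinitely many of them pass through
one point.

\emph{Step three: the cocycle identity.} By continuation we may assume
$r_1=ph$. For $0\leq i<p$ put
\[
X^{(i)}=X(u-r_1+iq;\,a+ih,\,d,\,g+ih\sigma).
\]
Since $\prod_iQ_k(u-r_1+iq)=E_k(u,r_1)$, applying~\eqref{shift} $p$ times
gives
\begin{equation}\label{iterate}
X^{(0)}\cdots X^{(p-1)}K(c,d;g+r_1\sigma)\doteq
K(a,d;g)\br{E_k(u,r_1)}_d .
\end{equation}
Let $X_0^{(i)}$ arise from $X^{(i)}$ on replacing $(u,d,g)$ by
$(u-r_2,c,g-r_2\sigma)$. By~\eqref{identity}, the same replacement
in~\eqref{iterate} gives
\begin{equation}\label{iterate0}
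X_0^{(0)}\cdots X_0^{(p-1)}\doteq
K(a,c;g-r_2\sigma)\br{E_k(u-r_2,r_1)}_c .
\end{equation}
Both $X^{(i)}$ and $X_0^{(i)}$ have
$\eta=g-r_2\sigma+(iq+h-r_1)\sigma$. The factor $Q_k$ in an entry of
$X^{(i)}$ is
\[
\prod_{z\in I_k}[u-r_2-2r_1+3ih-z]\prod_{z\in J_k}[u+r_2+ih-z].
\]
In $X_0^{(i)}$ the first product is the same, and the second has $u-r_2$
in place of $u+r_2$. The ratio of the two entries is therefore the value
of $E_k(u+(i+1)h,r_2)$ at $w+h\epsilon$ divided by the value of
$E_k(u+ih,r_2)$ at $w$. That is,
\[
X^{(i)}\doteq\br{E_k(u+ih,r_2)}_{a+ih}^{-1}\,X_0^{(i)}\,
\br{E_k(u+(i+1)h,r_2)}_{a+(i+1)h}.
\]
The diagonal matrices telescope in~\eqref{iterate}. Using~\eqref{iterate0}
and
\[
E_k(u-r_2,r_1)\,E_k(u+r_1,r_2)=E_k(u,r_1+r_2),
\]
we obtain~\eqref{cocycle} up to a scalar. Both sides have $(0,0)$ entry
$1$, so part (4) follows. Its case $d=a$ is the inversion formula
\begin{equation}\label{inverse}
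K(a,c;g)\,K(c,a;g)=I .
\end{equation}

\emph{Step four: parts (5), (6) and (7).} As in the Bailey Transform
of~\cite{CG}, we evaluate one product in two ways. In
\begin{multline*}
K(a,c;g-(r_1+r_2)\sigma)\,\br{E_k(u,r_1+r_2)}_c\,K(c,d;g)\\
\cdot\br{E_{k'}(u',r_2+r_3)}_d\,K(d,e;g+(r_2+r_3)\sigma'),
\end{multline*}
apply~\eqref{cocycle} to the first three factors or to the last three.
This gives the two sides of part (5).

Next, \eqref{cocycle} is the case $p=1$ of
\begin{multline*}
\omega(v_1,\dots,v_p;a,d,g)\\
=K(a,d;g)\,\Bigl\langle\prod_iE_{k_i}(u_i,r_i)\Bigr\rangle_d\,
K\Bigl(a+\sum_ir_i,\,d;\,g+\sum_ir_i\sigma^{k_i}\Bigr)^{-1},
\end{multline*}
and the general case follows by telescoping. The formal product of the
$E_{k_i}(u_i,r_i)$ determines the sum of the $r_i$ at each node. This
proves part (6), and part (7) is a special case.

\emph{Step five: the values on the second grid.} We claim that for
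$\mu,\nu\leq m\one$,
\begin{equation}\label{second}
H\br{\nu}_b\,\frac{P_\mu(\xi^b_\nu)}{P_0(\xi^b_0)}
=\frac{\Delta\br{\mu}_c}{\Delta\br{\nu}_b}\,K_{\mu\nu}(c,b;-g).
\end{equation}
Regard either side as the $(\nu,\mu)$ entry of an upper triangular matrix
$Y$, with $Y_{00}=1$. We first show that both matrices satisfy
\begin{equation}\label{Yrec}
\bar X\,\tilde Y\doteq Y\operatorname{diag}Q_k(u;\xi^c_\mu).
\end{equation}
For the left side, evaluate
$D_k(u)\tilde P_\mu=C\,Q_k(u;\xi^c_\mu)P_\mu$ on the second grid and
use~\eqref{gauge}. For the right side, note that
$S_j^{-\epsilon}(w+h\epsilon)=-S_j^\epsilon(w)-nh$. With the definition of
$\Delta$ this gives
\[
\frac{\Delta(w+h\epsilon)}{\Delta(w)}
=(-1)^s\frac{A_\epsilon(w;\eta)}{A_{-\epsilon}(w+h\epsilon;-\eta)} .
\]
The matrix $X^*=X(u;b-h,c,-\tilde g)$ has $h-\kappa$ and $-\eta$ in place
of $\kappa$ and $\eta$. Since
$(w+h\epsilon)-(h-\kappa)\epsilon=w+\kappa\epsilon$, it follows that
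\[
\br{\Delta}_b\,\bar X\,\br{\Delta}_{b-h}^{-1}\doteq (X^*)^T .
\]
By~\eqref{shift} and~\eqref{inverse},
\[
K(c,b-h;-\tilde g)\,X^*\doteq
\operatorname{diag}Q_k(u;\xi^c_\mu)\,K(c,b;-g),
\]
and transposing gives~\eqref{Yrec}.

Now let $\kappa=0$, so that the two grids coincide. For $\nu\leq m\one$
the numbers $H\br{\nu}_a$ and $H\br{\nu}_b$ stay finite and nonzero and
become equal, and $P_0(\xi^a_0)\neq0$. We have
\[
P_\mu(\xi^a_\nu)=P_0(\xi_0^a)\,K_{\nu\mu}(a,c;g)/H\br{\nu}_a,
\]
and Proposition~\ref{unisolvent} does not involve $b$. Hence $P_\mu$ is
regular at $\kappa=0$, and by~\eqref{identity} both sides
of~\eqref{second} are the identity matrix there.
Relation~\eqref{Yrec}, whose scalar is fixed by $Y_{00}=1$, now shows that
they agree at $\kappa=ph$ for all $p\geq1$. Continuation
proves~\eqref{second}.

\emph{Step six: the Jackson sum.} The parameters $(c,\kappa,g)$ and
$(c+r,\kappa-r,g+r)$ have the same $b$, $\gamma$ and $P_0$. They give two
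bases of $\cT_m(\gamma)$, and the second product $H$ is the first
multiplied by $E_0(a+r,r)$. Evaluate both bases on the grid with base $b$.
By~\eqref{second} and Proposition~\ref{unisolvent}, the matrix expressing
the first basis through the second is
\[
\br{\Delta}_c\,K(c,b;-g)\,\br{E_0(a+r,r)}_b\,
K(c+r,b;-g-r)^{-1}\,\br{\Delta}_{c+r}^{-1}.
\]
Apply~\eqref{cocycle} with $k=0$, with $u=a+r$, with the bases $c$, $c+r$,
$b$, and with $-g$ in place of $g$. As $\sigma^0=(-1,\dots,-1)$, the three
middle factors become
\[
\br{E_0(a+r,\kappa-r)}_c^{-1}\,K(c,c+r;\kappa-r-g)\,
\br{E_0(a+r,\kappa)}_{c+r}.
\]
This is~\eqref{jackson}.

\emph{Step seven: duality.} In~\eqref{jackson} choose $r$ with $a+2r=e$
and put $w=\xi^e_\nu$. Let $c'=c+r=(c+e+\kappa)/2$. By the definition of
$K$, the value $W_\lambda(\xi^e_\nu;c,\kappa,g)$ is the product of a
function of $\lambda$, a function of $\nu$, and
\[
U_{\lambda\nu}=\sum_\mu K_{\lambda\mu}(c,c';c'-e-g)\,
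K_{\nu\mu}(e,c';c'-c+g)\,
\frac{E_0(c'-\kappa,\kappa)\br{\mu}_{c'}}{\Delta\br{\mu}_{c'}} .
\]
Since $W_0=1$, the left side of part (2) equals
$U_{\lambda\nu}U_{00}/(U_{\lambda0}U_{0\nu})$. This is unchanged when
$(\lambda,c,g)$ and $(\nu,e,-g)$ are exchanged, which proves part (2).
\end{proof}

\begin{remark}
At $w=\xi_0^{a+2r}$ only the term $\mu=0$ survives in~\eqref{jackson}. The
denominators in part (2) are therefore explicit products:
\[
W_\lambda(\xi_0^{a+2r};c,\kappa,g)
=\frac{\Delta\br{\lambda}_c\;G_{c+r,\,r,\,\kappa-r-g}\br{\lambda}_c}
{E_0(a+r,\kappa-r)\br{\lambda}_c}.
\]
\end{remark}

\section{Explicit Jackson Sum And Further Properties}\label{s4}

For $s=0$ the following sum is the one conjectured by Warnaar~\cite{W} and
proved by Rosengren~\cite{Ro}.

\begin{cor}
For every node $k$ and every $m\geq0$, with $\sigma=\sigma^k$, $r_1=c-a$
and $r_2=d-c$,
\begin{multline*}
\sum_{\mu\leq m\one}\bigl(\Delta\;G_{a+mq,\,r_1,\,r_2\sigma-g}\;
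G_{d,\,r_2,\,g+r_1\sigma}\;E_k(u,r_1+r_2)\bigr)\br{\mu}_c\\
=\frac{\bigl(E_k(u,r_2)\,G_{d,\,r_1+r_2,\,g}\bigr)\br{m\one}_a}
{G_{c,\,r_1,\,g-r_2\sigma}\br{m\one}_a}.
\end{multline*}
\end{cor}

\begin{proof}
The product $\prod_{i=1}^m\{Q_0(a+(i-1)q)\prod_lQ_l(\gamma_l+t_l-iq)\}$
lies in $\cT_m(\gamma)$ and satisfies~\eqref{vanish} for $\mu=m\one$. Its
product with $H$ is $G_{c+mq,\kappa,g}$. So~\eqref{second} gives
\[
K_{m\one,\nu}(c,b;-g)=K_{m\one,0}(c,b;-g)\,
\bigl(\Delta\,G_{c+mq,\kappa,g}\bigr)\br{\nu}_b .
\]
Use this and $K_{\nu0}=G\br{\nu}$ in the $(m\one,0)$ entry
of~\eqref{cocycle}.
\end{proof}

The matrix identities are not confined to partitions. For $s=0$ the next
result corresponds to the braid relation for Rains's formal difference
operators \cite[\S4]{R3}.

\begin{theorem}
In the definition of $\xi^a_\mu$ and in~\eqref{norm}, replace $\rho$ by a
generic $\varrho\in V$. Index all matrices by the integer vectors
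$\mu\geq0$ of $V$, and define $K$ by~\eqref{norm} and~\eqref{rec}. Then
parts (4)--(7) of Theorem~\ref{main} remain true.
\end{theorem}

\begin{proof}
By step four it suffices to prove~\eqref{cocycle}. A given entry of it
involves finitely many indices $\lambda$. Let $\pi$ be a partition whose
gaps $\pi_j-\pi_{j-1}$, $1\leq j\leq M$, are so large that every
$\pi+\lambda$ is a partition. At $\varrho=\rho+q\pi$ the new $K_{\nu\mu}$
equals the old $K_{\pi+\nu,\pi+\mu}/K_{\pi\pi}$, and similarly for the
diagonal matrices. So the identity holds there.

After clearing denominators, the difference of the two sides is an entire
function of $(\varrho-\rho,q)$ that vanishes on the lines through the
points $(\pi,1)$. Each homogeneous component of its Taylor series then
vanishes at these points. The admissible $\pi$ are Zariski dense in $V$,
so every component is zero.
\end{proof}

We close by showing that the functions of~\cite{CG} are specializations of
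those with $s=1$. A superscript $\circ$ refers to the case $s=0$, with
$(t,a,b)$ replaced by $(2t,a,b+2t)$.

\begin{prop}
Let $s=1$, $t_1=t$, $x_i=w_{2i}$ and $y_i=w_{2i+1}$. Suppose that
$\mu_{2i}=\mu_{2i+1}=\pi_i$ for $0\leq i<n$. Then
$W_\mu(w)/W_\mu(\xi^a_\mu)$ is regular at $g_1=-\kappa-nt-h$, and is there
a nonzero constant multiple of $W^\circ_\pi(x)$.
\end{prop}

\begin{proof}
At this value $\gamma_1+t=-b-\rho_M$, so $G=G^\circ$. Take $k=1$. The
parameters with a tilde satisfy the same relation, and
$\eta_1=-2\kappa-nt$.

Fix the signs of the $x_i$, and sum $A_\epsilon Q_1(u;w+\kappa\epsilon)$
over the signs of the $y_i$. By~\eqref{linkindex} and the pole argument of
Lemma~\ref{maps}, the sum is a theta function of degree $0$ in $y$, hence
independent of $y$. At $y_i=\epsilon_{2i}x_i+t$ only the term in which all
signs of the $y_i$ are positive survives. It equals
\[
[-2\kappa]\,A^\circ_\epsilon(x)\,Q_0\bigl(u;x+(\kappa+t)\epsilon\bigr).
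\]
So $\cX_1(u)=[-2\kappa]\,\cX_0^\circ(u)$ on functions of $x$ alone.

Let $\nu^x=(\nu_0,\nu_2,\dots)$. By~\eqref{shift} for $s=0$, the vector
$(K^\circ_{\nu^x\pi})_\nu$ is an eigenvector of
$X(u;a,c,g)X(u';a,c,g)^{-1}$ with eigenvalue
$Q_1(u;\xi^c_\mu)/Q_1(u';\xi^c_\mu)$, and it is supported on $\nu\geq\mu$.
For generic $g_1$ the same is true of the column $\mu$ of $K$. Every
$\nu>\mu$ differs from $\mu$ in a coordinate of odd index, so its diagonal
entry differs from this eigenvalue. Such an eigenvector is therefore
unique up to a scalar. It follows that $K_{\nu\mu}/K_{\mu\mu}$ is regular
at the special value of $g_1$, and equals
$K^\circ_{\nu^x\pi}/K^\circ_{\pi\pi}$ there. Finally,
\[
P_0\,W^\circ_\pi=P^\circ_\pi(x)\prod_{i=1}^mQ_1(\gamma_1+t-iq)
\]
lies in $\cT_m(\gamma)$, so Proposition~\ref{unisolvent} completes the
proof.
\end{proof}

\end{document}
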